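\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
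\newcommand{\rK}{\mathrm K}
\newcommand{\rG}{\mathrm G}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title[Grothendieck groups of weighted projective spaces]{Grothendieck groups and set-theoretic complete intersections in weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Gubeladze by constructing, in each dimension $n\geq 3$, a weighted projective space whose Grothendieck group of vector bundles surjects onto the ground field. For all weighted projective threefolds we compute the rational Grothendieck group from the weights. As an application, we show that the set-theoretic complete intersection problem for smooth connected curves has a negative answer in weighted projective spaces in characteristic zero.
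\end{abstract}

\maketitle

\section{Introduction}

The ground field $\bk$ is algebraically closed of characteristic zero. For positive integers $\bq=(q_0,\dots,q_n)$ with no common factor, $\PP(\bq)$ denotes the weighted projective variety, not the stack. In this paper we use residues along curves to detect continuous families of classes in the Grothendieck group $\rK_0(\PP(\bq))$ of vector bundles, and we count the parameters when $n=3$.

We then turn to equations of curves. A classical problem asks whether every connected curve in $\PP^3$ is the set-theoretic intersection of two surfaces; see \cite{HP} for its history and \cite{Dj} for recent work. The class of a complete intersection in $\rK_0$ is determined by its degrees. The continuous part of $\rK_0$ therefore obstructs the weighted form of this problem, and we obtain explicit counterexamples.

\subsection{The Grothendieck group}
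The Grothendieck group $\rG_0(\PP(\bq))$ of coherent sheaves has rank $n+1$. It was once expected that $\rK_0(X)_\QQ\to\rG_0(X)_\QQ$ is an isomorphism for every complete simplicial toric variety $X$ (see \cite{BV}). Gubeladze disproved this in \cite{Gu1}. Motivated by work of Al Amrani, he had first looked for a counterexample among weighted projective spaces, and in the introduction of \cite{Gu1} he records that question as unanswered.

Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW} later explained such examples through the difference between K\"ahler and reflexive differentials, and Gharib and Karu \cite{GK} applied their method to further toric threefolds. For weighted projective spaces, the known results point in the opposite direction. If the singularities are isolated, then $\rK_0$ agrees with the homotopy $\rK$-group $\KH_0$ by Massey \cite{Ma}, and it injects into $\rG_0$ by Pavic and Shinder \cite{PS}. Our first result answers Gubeladze's question.

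\begin{thm}\label{thm:main}
Let $n\geq3$, and let $S=\bk[x,w,y_1,\dots,y_{n-1}]$ with $\deg x=1$, $\deg w=3$ and $\deg y_i=2$. Put $P=\Proj S=\PP(1,3,2,\dots,2)$. For $\lambda\in\bk^\times$, let $C_\lambda\subset P$ be the curve parametrized by
\[
(x,w,y_1,\dots,y_{n-1})=(s,\ t^3,\ t^2,\ \lambda st,\ 0,\dots,0).
\]
\begin{enumerate}[\indent\rm(1)]
\item Each $C_\lambda$ is a smooth rational curve in the smooth locus of $P$. The class of $\cO_{C_\lambda}$ in $\rG_0(P)$ does not depend on $\lambda$.
\item There is a group homomorphism $\rho\colon\rK_0(P)\to\bk$ with $\rho([\cO_{C_\lambda}])=\lambda$.
\end{enumerate}
In particular, the kernel of $\rK_0(P)\to\rG_0(P)$ surjects onto $\bk$, and so has infinite rank.
\end{thm}

The bound $n\geq 3$ is sharp, because weighted projective planes have isolated singularities.

In dimension three we can treat all weights. Let $M=\{m\in\ZZ^4:\sum q_im_i=0\}$, and for $m\in M$ write $N(m)=\{i:m_i<0\}$.

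\begin{defn}
Let $\{0,1,2,3\}=\{i,j\}\sqcup\{a,b\}$. We call $m\in M$ \emph{$\{i,j\}$-thin} if $m_a,m_b>0$ and every integer point $(u,v)$ of the rectangle $[0,m_a]\times[0,m_b]$ with
\[
q_au+q_bv\equiv0\pmod{\gcd(q_i,q_j)}
\]
is proportional to $(m_a,m_b)$. Let $h(\bq)$ be the number of $m\in M$ such that $N(m)$ has one or two elements and $m$ is $I$-thin for every two-element set $I\supseteq N(m)$.
\end{defn}

Thinness forces $m_a,m_b<\gcd(q_i,q_j)$. Thus $h(\bq)$ is finite, and it vanishes when the weights are pairwise coprime.

\begin{thm}\label{thm:threefolds}
For every weighted projective threefold $P=\PP(\bq)$,
\[
\rK_0(P)\cong\KH_0(P)\oplus\bk^{h(\bq)}\qquad\text{and}\qquad \rK_0(P)_\QQ\cong\QQ^4\oplus\bk^{h(\bq)}.
\]
The map $\rK_0(P)_\QQ\to\rG_0(P)_\QQ$ is an isomorphism if and only if $h(\bq)=0$.
\end{thm}

\begin{example}
Let $\bq=(a,b,2,2)$ with $a,b$ odd and coprime. The vectors counted by $h$ are $(1,1,-i,-j)$ with $i,j>0$ and $2i+2j=a+b$, so $h(\bq)=\frac{a+b}{2}-1$. In particular $\rK_0(\PP(1,3,2,2))_\QQ\cong\QQ^4\oplus\bk$.

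The space $\PP(1,1,2,4)$ is not covered by the method of \cite{Ma} (see Example 8.1 there). It has $h=0$. Vectors with a single negative entry do contribute in some cases, for instance $(1,1,1,-1)$ for $\bq=(4,5,21,30)$.
\end{example}

\subsection{Set-theoretic complete intersections}
A curve in an $n$-dimensional weighted projective space is a \emph{set-theoretic complete intersection} if it is the zero set of $n-1$ homogeneous polynomials. Such a curve is connected. The converse fails whenever the Grothendieck group of a weighted projective threefold is large.

\begin{cor}\label{cor:stci}
If $h(\bq)>0$, then the smooth locus of the threefold $\PP(\bq)$ contains a smooth connected projective curve that is not a set-theoretic complete intersection.
\end{cor}

For the curves of Theorem~\ref{thm:main} we prove more, by an argument that needs no $\rK$-theory.

\begin{thm}\label{thm:noCM}
Keep the notation of Theorem~\ref{thm:main}, and let $I\subset S$ be the prime ideal of $C_1$. There is no homogeneous ideal $J$ with $\sqrt J=I$ such that $S/J$ is Cohen--Macaulay. In particular, $C_1$ is not a set-theoretic complete intersection.
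\end{thm}

\begin{example}
Take $n=3$ and write $y,z$ for $y_1,y_2$. Then $S/I=\bk[s,st,t^2,t^3]$ is a familiar domain of dimension two and depth one. The curve is the zero set of
\[
w^2-y^3,\qquad z^2-x^2y,\qquad xw-yz,
\]
and by Theorem~\ref{thm:noCM} two homogeneous equations never suffice. In every characteristic $p>0$ they do, by the usual Frobenius argument (compare \cite{Ha}). Write $p=2i+3j$ with $i,j\geq0$, and take $w^2-y^3$ and $z^p-x^py^iw^j$.
\end{example}

The same obstruction applies in ordinary projective space to schemes with enough symmetry. Let $0<a<b<d$ with $\gcd(a,b,d)=1$. The ideal of the monomial curve
\begin{equation}\label{eqn:monomial}
(x,y,z,w)=(s^d,\ s^{d-a}t^a,\ s^{d-b}t^b,\ t^d)
\end{equation}
is bigraded by the exponents of $s$ and $t$. Thoma found obstructions to defining such a curve by two binomial or bihomogeneous equations in characteristic zero \cite{Th1,Th2}; see also \cite{HH}. We treat Cohen--Macaulay ideals with any number of generators.

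\begin{thm}\label{thm:monomial}
The ideal of a monomial curve in $\PP^3$ is the radical of a bihomogeneous ideal with Cohen--Macaulay quotient if and only if the curve is arithmetically Cohen--Macaulay.
\end{thm}

\section{Background}\label{sec:background}

We refer to \cite{Do} for weighted projective spaces. The variety $P=\PP(\bq)$ is normal, Cohen--Macaulay and toric, and its Picard group is $\ZZ$. We write $P^\circ$ for its smooth locus. Since $P$ is projective, $\rK_0(P)$ is also the Grothendieck group of perfect complexes. In particular, a coherent sheaf supported in $P^\circ$ has a class in $\rK_0(P)$. By Riemann--Roch, $\rG_0(P)_\QQ$ is isomorphic to the rational Chow group, which has the powers of an ample Cartier divisor as a basis. Hence $\rK_0(P)_\QQ\to\rG_0(P)_\QQ\cong\QQ^{n+1}$ is surjective.

We write $\Omega^p$ for the sheaf of K\"ahler $p$-forms over $\bk$, and $\widetilde\Omega^p$ for the sheaf of rational $p$-forms that are regular on $P^\circ$. The dualizing sheaf is $\omega=\widetilde\Omega^n$, with trace isomorphism $\Tr_P\colon\rH^n(P,\omega)\to\bk$.

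Traces of powers of the Atiyah class define additive maps
\[
\ch_p\colon\rK_0(P)\to\rH^p(P,\Omega^p);
\]
see \cite[Chapter V]{Il} and \cite{BF}. The target involves K\"ahler forms even though $P$ is singular. Suppose that $C\subset P^\circ$ is a smooth projective curve. The trace defining $\ch_{n-1}(\cO_C)$ factors through cohomology with supports in $C$. Computed locally with a Koszul complex, it is, up to a sign depending only on $n$, the fundamental class $\cl(C)\in\rH^{n-1}_C(P^\circ,\Omega^{n-1})$. This class satisfies the standard duality formula
\begin{equation}\label{eqn:duality}
\Tr_P(e\cup\cl(C))=\Tr_C(e|_C)\qquad\text{for all }e\in\rH^1(P^\circ,\Omega^1).
\end{equation}
On the left we use the map $\rH^n_C(P^\circ,\omega)=\rH^n_C(P,\omega)\to\rH^n(P,\omega)$.

For Theorem~\ref{thm:threefolds} we need the following results. For a $\bk$-variety $U$, let $F_i(U)$ be the $i$th homotopy group of the fiber of $\rK(U)\to\KH(U)$. This fiber satisfies Zariski descent. Let $\HC$ denote cyclic homology over $\QQ$, and $\HC^{\cdh}$ its cdh-fibrant version.

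\begin{thm}\label{thm:known}
\leavevmode
\begin{enumerate}[\indent\rm(1)]
\item {\rm\cite[Theorems 1.6 and 2.2]{CHW}} There is a natural exact sequence
\[
\HC_i(U)\to\HC_i^{\cdh}(U)\to F_i(U)\to\HC_{i-1}(U)\to\HC^{\cdh}_{i-1}(U),
\]
and $\HC_i^{\cdh}(U)=\bigoplus_{p\geq0}\HH_{\cdh}^{2p-i}(U,\Omega^{\leq p}_{/\QQ})$.
\item {\rm\cite[Theorem 4.1]{CHWW}} If $X$ is toric, then $\rH^j_{\cdh}(X,\Omega^p)\cong\rH^j(X,\widetilde\Omega^p)$ for all $j,p$.
\item {\rm\cite[Proposition 5.6]{CHWW}} If $X$ is toric, then $\rK_i(X)\cong\KH_i(X)\oplus F_i(X)$.
\item {\rm\cite[Corollary 2.5]{Gu2}} If $X$ is projective, simplicial and toric, then the rank of $\KH_0(X)$ is the number of maximal cones in its fan.
\end{enumerate}
\end{thm}

The Zariski sheaves associated with $\rH^j_{\cdh}(-,\Omega^p)$ are coherent. So part (2), applied to the toric affine charts, gives the same isomorphism on every affine open subset of $X$.

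\section{Proof of Theorem~\ref{thm:main}}

Write $y=y_1$ and $z=y_2$. The chart $x\neq0$ of $P$ is an affine space. The chart $y_i\neq0$ is $\AA^n/\{\pm1\}$, where $\AA^n$ has coordinates $x,w$ and $y_j$ for $j\ne i$, and $-1$ changes the signs of $x$ and $w$ only. In particular, $P$ is singular along the codimension two subvariety $V(x,w)$.

\begin{proof}[Proof of part (1)]
Where $s\neq0$, the curve lies in the chart $x\ne0$, and $z/x^2=\lambda t/s$ is a coordinate on it. The point $s=0$ maps to $(0,1,1,0,\dots,0)$. This is a smooth point of $P$, and $z/y=\lambda s/t$ is a local parameter on the curve there. So the parametrization is a closed embedding of $\PP^1$ into $P^\circ$.

The curves $C_\lambda$ form a flat family over $\AA^1\setminus\{0\}$, whose closure in $P\times\AA^1$ is flat over $\AA^1$. Since $\rG_0(P\times\AA^1)=\rG_0(P)$, all fibers have the same class in $\rG_0(P)$.
\end{proof}

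We construct $\rho$ from the form
\[
\eta=\frac{y\,dz-z\,dy}{xw}=\frac{y^2}{xw}\,d\Big(\frac zy\Big).
\]
It is a rational $1$-form on $P$, regular where $xw\neq0$. Let $\omega_x$ be the sheaf of rational $n$-forms that are regular on $P^\circ\setminus V(x)$, and define $\omega_w$ and $\omega_{xw}$ in the same way. Put $\cB=\omega_x+\omega_w\subseteq\omega_{xw}$. Since $\omega_x\cap\omega_w=\omega$, there is an exact sequence
\begin{equation}\label{eqn:cech}
0\to\omega\to\omega_x\oplus\omega_w\to\cB\to0.
\end{equation}
The wedge product with $\eta$ maps $\Omega^{n-1}$ to $\omega_{xw}$. The next lemma is the step that requires K\"ahler forms; it would be false for $\widetilde\Omega^{n-1}$.

\begin{lemma}\label{lem:wedge}
We have $\eta\wedge\Omega^{n-1}\subseteq\cB$.
\end{lemma}

\begin{proof}
Away from $V(x,w)$ we have $\cB=\omega_{xw}$. It therefore suffices to work on a chart $\AA^n/\{\pm1\}$, and to consider a generator $\beta=df_1\wedge\dots\wedge df_{n-1}$ where the $f_l$ are invariant polynomials.

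Each $f_l$ is even in $(x,w)$, so $\partial f_l/\partial x$ and $\partial f_l/\partial w$ lie in the ideal $(x,w)$. Modulo this ideal, the $n-1$ forms $df_l$ are combinations of the $n-2$ forms $dy_j$. Hence every coefficient of $\beta$, viewed as a form on $\AA^n$, lies in $(x,w)$. It follows that
\[
\eta\wedge\beta=\frac{\gamma_1}{x}+\frac{\gamma_2}{w}
\]
for regular $n$-forms $\gamma_1,\gamma_2$ on $\AA^n$. The left side is invariant, so after averaging we may assume that both summands are invariant. The action is free outside $V(x,w)$. Thus the summands descend to sections of $\omega_x$ and $\omega_w$.
\end{proof}

Let $\partial$ be the connecting map of \eqref{eqn:cech}, and define $\rho$ as the composite
\[
\rK_0(P)\xrightarrow{\ \ch_{n-1}\ }\rH^{n-1}(P,\Omega^{n-1})\xrightarrow{\ \eta\wedge\ }\rH^{n-1}(P,\cB)\xrightarrow{\ \partial\ }\rH^n(P,\omega)\xrightarrow{\ \Tr_P\ }\bk.
\]

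\begin{prop}\label{prop:residue}
Let $C\subset P^\circ$ be a smooth connected projective curve not contained in $V(xw)$. Then, with a sign depending only on $n$,
\[
\rho([\cO_C])=\pm\sum_{p\in C\cap V(x)}\Res_p(\eta|_C).
\]
\end{prop}

\begin{proof}
The class $\ch_{n-1}(\cO_C)$ is the image of $\pm\cl(C)$. The maps $\eta\wedge$ and $\partial$ are also defined on cohomology with supports in $C$, and by excision they can then be computed on $P^\circ$.

On $P^\circ$, the sequence \eqref{eqn:cech} is the \v Cech resolution of $\omega$ for the cover by the two open sets $x\neq0$ and $w\neq0$. The form $\eta$ is a \v Cech cocycle for this cover, with a class $[\eta]\in\rH^1(P^\circ,\Omega^1)$. Up to sign, $\partial\circ(\eta\wedge)$ is the cup product with $[\eta]$. By \eqref{eqn:duality}, we get $\rho([\cO_C])=\pm\Tr_C([\eta]|_C)$. On a curve covered by two open sets, the trace of a \v Cech class is the sum of its residues over the complement of one of the two sets.
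\end{proof}

\begin{proof}[Proof of part (2)]
On $C_\lambda$ we have
\[
\eta=\frac{\lambda\big(t^2\,d(st)-st\,d(t^2)\big)}{st^3}=\lambda\Big(\frac{ds}{s}-\frac{dt}{t}\Big).
\]
The only point of $C_\lambda\cap V(x)$ is $s=0$, where the residue is $\lambda$. After replacing $\rho$ by $-\rho$ if necessary, Proposition~\ref{prop:residue} gives $\rho([\cO_{C_\lambda}])=\lambda$.

By part (1), the differences $[\cO_{C_\lambda}]-[\cO_{C_\mu}]$ vanish in $\rG_0(P)$. Their images $\lambda-\mu$ exhaust $\bk$, which proves the last assertion of the theorem.
\end{proof}

\section{Differentials on threefolds and the proof of Theorem~\ref{thm:threefolds}}

In this section $P=\PP(\bq)$ has dimension three, and
\[
\cF=\coker(\Omega^1\to\widetilde\Omega^1).
\]
The group $\rH^1(X,\cF)$ was used in \cite[\S5]{CHWW} and \cite{GK} to produce classes in $\rK_0(X)$ for toric threefolds $X$. We first check, by their method, that it accounts for all of $F_0(P)$.

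\begin{prop}\label{prop:F0}
We have $F_0(P)\cong\rH^1(P,\cF)$.
\end{prop}

\begin{proof}
Let $U=\Spec R$ be an affine open subset of $P$. Every variety is smooth locally in the cdh topology. So the cdh sheaf $\Omega^p_{/\QQ}$ has a finite filtration with quotients $\Omega^i_{\bk/\QQ}\otimes_\bk\Omega^{p-i}$. By Theorem~\ref{thm:known}(2), it has no higher cohomology on $U$. We also get $\rH^0_{\cdh}(U,\cO)=R$ and an exact sequence
\[
0\to\Omega^1_{\bk/\QQ}\otimes_\bk R\to\rH^0_{\cdh}(U,\Omega^1_{/\QQ})\to\widetilde\Omega^1(U)\to0.
\]
Comparing it with $\Omega^1_{\bk/\QQ}\otimes_\bk R\to\Omega^1_{R/\QQ}\to\Omega^1_{R/\bk}\to0$, we see that the cokernel of $\Omega^1_{R/\QQ}\to\rH^0_{\cdh}(U,\Omega^1_{/\QQ})$ is $\cF(U)$.

Now apply Theorem~\ref{thm:known}(1). Both $\HC_i(U)$ and $\HC_i^{\cdh}(U)$ vanish for $i<0$, and both equal $R$ for $i=0$. For $i=1$, the map between them is
\[
\Omega^1_{R/\QQ}/dR\to\rH^0_{\cdh}(U,\Omega^1_{/\QQ})/dR.
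\]
Therefore $F_i(U)=0$ for $i\leq0$, and $F_1(U)=\cF(U)$.

The Zariski sheaves $\widetilde F_i$ associated with the $F_i$ vanish on $P^\circ$. They are thus supported in dimension at most one, and have no cohomology in degrees above one. In the descent spectral sequence $\rH^p(P,\widetilde F_i)\Rightarrow F_{i-p}(P)$, the only term contributing to $F_0(P)$ is $\rH^1(P,\cF)$, and all differentials vanish.
\end{proof}

\begin{prop}\label{prop:count}
We have $\dim_\bk\rH^1(P,\cF)=h(\bq)$.
\end{prop}

\begin{proof}
For a nonempty set $I\subseteq\{0,1,2,3\}$, let $U_I\subset P$ be the open set where the coordinates indexed by $I$ are nonzero. Then $U_I=\Spec\bk[M_I]$, where
\[
M_I=\{m\in M: m_l\geq0\text{ for all }l\notin I\}.
\]
The \v Cech complex of $\cF$ for the cover by the four sets $U_{\{i\}}$ is graded by $M$. We compute it one degree at a time.

Identify the $1$-forms of degree $m$ on the torus with $M\otimes\bk$, by sending $\chi^m\,d\log\chi^v$ to $v$. The degree $m$ part of $\widetilde\Omega^1(U_I)$ is zero unless $m\in M_I$, that is, unless $I\supseteq N(m)$. In that case it is the span of the smallest face of $M_I$ containing $m$ \cite[\S4]{Da}, namely
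\[
V_I(m)=\{v\in M\otimes\bk: v_l=0\text{ whenever }l\notin I\text{ and }m_l=0\}.
\]
The image of $\Omega^1(U_I)$ in degree $m$ is spanned by the forms $\chi^{m-v}\,d\chi^v$, so it equals
\[
W_I(m)=\operatorname{span}\{v\in M_I: m-v\in M_I\}.
\]
Thus $\cF(U_I)_m=V_I(m)/W_I(m)$.

If $|I|\geq3$, then $U_I$ is smooth and $\cF(U_I)=0$. Suppose that $I=\{i,j\}\supseteq N(m)$ has complement $\{a,b\}$. The kernel of the projection $v\mapsto(v_a,v_b)$ consists of units of $M_I$, so it lies in $W_I(m)$. The image of $M$ under this projection is the lattice of pairs $(u,u')$ such that $\gcd(q_i,q_j)$ divides $q_au+q_bu'$. Hence the image of $W_I(m)$ is spanned by the points of this lattice in $[0,m_a]\times[0,m_b]$. It follows that $\cF(U_I)_m=0$ unless $m$ is $I$-thin. If $m$ is $I$-thin, then the functional
\begin{equation}\label{eqn:functional}
v\longmapsto \frac{v_a}{m_a}-\frac{v_b}{m_b}
\end{equation}
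identifies $\cF(U_I)_m$ with $\bk$.

We conclude that $\rH^1(P,\cF)_m$ is the cokernel of
\[
\bigoplus_{|I|=1}\cF(U_I)_m\longrightarrow\bigoplus_{|I|=2}\cF(U_I)_m,
\]
where the target has one copy of $\bk$ for each two-element set $I\supseteq N(m)$ such that $m$ is $I$-thin. If $N(m)$ is empty, then $m=0$ and the target vanishes. It also vanishes if $|N(m)|\geq3$. If $|N(m)|=2$, the source vanishes, so the cokernel has dimension one when $m$ is $N(m)$-thin and is zero otherwise.

Finally let $N(m)=\{i\}$. The source is a quotient of $V_{\{i\}}(m)$, which has the coordinates $v_a/m_a$ for the indices $a$ with $m_a>0$. Form a graph on these indices by joining $a$ and $b$ when $m$ is thin for the complement of $\{a,b\}$. By \eqref{eqn:functional}, the map from $V_{\{i\}}(m)$ to the target is the coboundary map of this graph. The graph has at most three vertices. So the cokernel has dimension one if all three possible edges are present, and is zero otherwise.

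The degrees that contribute are exactly those counted by $h(\bq)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
The first isomorphism follows from Theorem~\ref{thm:known}(3) and Propositions~\ref{prop:F0} and~\ref{prop:count}. The second then follows from Theorem~\ref{thm:known}(4). The last statement holds because $\rK_0(P)_\QQ$ surjects onto $\rG_0(P)_\QQ\cong\QQ^4$.
\end{proof}

\section{Application to set-theoretic complete intersections}

\begin{proof}[Proof of Corollary~\ref{cor:stci}]
Let $P=\PP(\bq)$, and suppose that every smooth connected projective curve in $P^\circ$ is a set-theoretic complete intersection. We show that $\rK_0(P)_\QQ$ has finite dimension. Since $\bk$ has infinite dimension over $\QQ$, Theorem~\ref{thm:threefolds} then gives $h(\bq)=0$.

First, any two points $p,p'\in P^\circ$ have the same class in $\rK_0(P)$. Choose binary forms of degrees $2q_0,\dots,2q_3$ that give coordinates of $p$ and $p'$ at $0$ and $\infty$, and that are otherwise general. Their values at any third point of $\PP^1$ are unconstrained, while the affine cone over the singular locus, together with the origin, has codimension at least two in $\AA^4$. So the forms define a morphism $\PP^1\to P^\circ$. Pushing forward the relation $[\cO_0]=[\cO_\infty]$ gives $[\cO_p]=[\cO_{p'}]$.

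Let $\cL$ be the ample generator of the Picard group. Let $K'\subseteq\rK_0(P)_\QQ$ be the span of $[\cO_p]$ and all $[\cL^j]$ with $j\in\ZZ$. It is stable under multiplication by line bundles. It has finite dimension, because the Koszul complex on suitable powers of the four variables gives a relation $(1-[\cL^{e}])^4=0$ with $e>0$.

Let $C\subset P^\circ$ be a smooth connected projective curve. By assumption, $C$ is the support of a scheme $Y$ defined by two forms. After taking powers, these forms are sections of line bundles. Since $P$ is Cohen--Macaulay, the Koszul complex resolves $\cO_Y$, so $[\cO_Y]\in K'$. Filtering $\cO_Y$ by the powers of the ideal of $C$ shows that $[\cO_Y]=\ell[\cO_C]+c[\cO_p]$ for integers $\ell>0$ and $c$. Hence $[\cO_C]\in K'$.

Now let $\cE_0$ be a vector bundle of rank $r\geq2$, and put $\cE=\cE_0\otimes\cL^j$ with $j\gg0$. Then $\cE$ is globally generated. Since $P\setminus P^\circ$ has dimension at most one, Kleiman's transversality theorem shows that $r-1$ general sections of $\cE$ are dependent exactly along a smooth, possibly empty, curve $C\subset P^\circ$. They give an exact sequence
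\[
0\to\cO^{r-1}\to\cE\to\cI_C\otimes\det\cE\to0.
\]
By Serre duality and Serre vanishing, $\rH^1(\cE\otimes(\det\cE)^{-1})=0$ and $\rH^2((\det\cE)^{-1})=0$ for $j\gg0$. Thus $\rH^1(\cI_C)=0$, and $C$ is connected or empty. The exact sequence now shows that $[\cE]\in K'$, and so $[\cE_0]\in K'$. Therefore $K'=\rK_0(P)_\QQ$.
\end{proof}

\section{Applications to Cohen--Macaulay thickenings}

A Cohen--Macaulay thickening of a surface is free over a Noether normalization, so it can be described by commuting matrices. The next lemma is a form of the principle that traces of differential forms depend only on the underlying cycle (see \cite{An}). We include a direct proof.

Let $K=\bk(x,w)$, and extend $\partial_x$ and $\partial_w$ to the algebraic closure $\overline K$. For square matrices $Y,Z$ over $\overline K$ of the same size, put
\[
\{Y,Z\}=\tr(\partial_xY\,\partial_wZ-\partial_wY\,\partial_xZ).
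\]

\begin{lemma}\label{lem:trace}
If $Y$ and $Z$ commute and have joint eigenvalues $(\alpha_1,\beta_1),\dots,(\alpha_r,\beta_r)$, counted with multiplicity, then $\{Y,Z\}=\sum_{l=1}^r\{\alpha_l,\beta_l\}$.
\end{lemma}

\begin{proof}
The formula is clear for upper triangular matrices, and commuting matrices can be triangularized simultaneously. So it suffices to show that $\{Y,Z\}$ is unchanged under conjugation by $g\in\mathrm{GL}_r(\overline K)$.

Put $\Gamma_x=g^{-1}\partial_xg$ and $\Gamma_w=g^{-1}\partial_wg$. Then $\partial_x(gYg^{-1})=g(\partial_xY+[\Gamma_x,Y])g^{-1}$, and similarly for the other three derivatives. Expand $\{gYg^{-1},gZg^{-1}\}$. The terms involving $\Gamma_x$ but not $\Gamma_w$ add up to
\[
\tr\big([\Gamma_x,Y]\,\partial_wZ-\partial_wY\,[\Gamma_x,Z]\big)=\tr\big(\Gamma_x\,\partial_w[Y,Z]\big)=0.
\]
The terms involving only $\Gamma_w$ vanish in the same way. The terms involving both add up to
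\[
\tr\Big(\Gamma_x\big([Y,[\Gamma_w,Z]]-[Z,[\Gamma_w,Y]]\big)\Big)=\tr\big(\Gamma_x\,[\Gamma_w,[Y,Z]]\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noCM}]
Suppose that such an ideal $J$ exists. The ring $B=S/J$ is graded and Cohen--Macaulay, with homogeneous system of parameters $x,w$. It is therefore free over $\bk[x,w]$, of some rank $r>0$. By Nakayama's lemma it has a basis of monomials in the $y_i$. Let $Y$ and $Z$ be the matrices of multiplication by $y_1$ and $y_2$ in this basis.

The basis elements all have even degree, as do $y_1$ and $y_2$. So the entries of $Y$ and $Z$ are homogeneous of even degree. Since $x$ and $w$ have odd degree, no entry has a linear term. Hence the polynomial $\{Y,Z\}$ vanishes at $x=w=0$.

On the other hand, $\sqrt J=I$ implies that every joint eigenvalue of $Y$ and $Z$ has the form $(t^2,xt)$ with $t^3=w$. We have $\partial_xt=0$ and $\partial_wt=1/(3t^2)$, so
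\[
\{t^2,xt\}=-\partial_w(t^2)\,\partial_x(xt)=-\frac{2}{3t}\cdot t=-\frac23.
\]
Lemma~\ref{lem:trace} gives $\{Y,Z\}=-2r/3\neq0$, a contradiction.

Finally, $I$ has height $n-1$. Any $n-1$ forms generating it up to radical would be a regular sequence, and would generate an ideal $J$ as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Let $I\subset T=\bk[x,y,z,w]$ be the ideal of the curve \eqref{eqn:monomial}. If the curve is arithmetically Cohen--Macaulay, then $I$ itself has the required property. Conversely, let $J$ be bihomogeneous with $\sqrt J=I$ and $T/J$ Cohen--Macaulay.

Let $L$ be the rank two lattice of all $(\alpha,\beta;i,j)\in\ZZ^4$ such that $x^\alpha w^\beta=y^iz^j$ on the curve. An element of $L$ is determined by $(\alpha,\beta)$, and also by $(i,j)$. The pairs $(i,j)$ that occur are those with $d\mid ai+bj$, and they form a subgroup of index $d$ in $\ZZ^2$. Let $H\subset L$ be the monoid where $\alpha,\beta\geq0$. Its nonzero elements satisfy $i+j=\alpha+\beta>0$.

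We claim that no irreducible element of $H$ has $i,j>0$. Suppose that $(\alpha,\beta;i,j)$ is one. The ring $T/J$ is free over $\bk[x,w]$, of some rank $r>0$, with a basis of monomials in $y,z$. Let $Y$ and $Z$ be the matrices of multiplication by $y^i$ and $z^j$. Since $J$ is bihomogeneous, each entry is a scalar multiple of a monomial in $x,w$ whose exponent comes from $H$. The bracket of two monomials $\mu,\mu'$ is a scalar multiple of $\mu\mu'/(xw)$, and it vanishes if either monomial is $1$. By irreducibility, $x^{\alpha-1}w^{\beta-1}$ does not occur in $\{Y,Z\}$.

However, the points of the curve over $\overline K$ satisfy $y^d=x^{d-a}w^a$ and $z^d=x^{d-b}w^b$. Logarithmic differentiation and Lemma~\ref{lem:trace} give
\[
\{Y,Z\}=r\,ij\,\frac{b-a}{d}\,x^{\alpha-1}w^{\beta-1}.
\]
This contradiction proves the claim.

Order the irreducible elements of $H$ by slope. As for any plane rational cone, two consecutive ones form a basis of $L$. The element with $\beta=0$ has $i>0>j$, and the element with $\alpha=0$ has $j>0>i$. By the claim, there is a basis $v,v'\in H$ of $L$ whose last two coordinates $(i,j)$ and $(i',j')$ satisfy
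\[
i>0\geq j,\qquad j'>0\geq i'.
\]
If $i+i'\leq0$, replace $v'$ by $v+v'$. If $j+j'\leq0$, replace $v$ by $v+v'$. Each replacement preserves the displayed inequalities and lowers $|i'|+|j|$. So we may assume that $i+i'>0$ and $j+j'>0$.

The binomials given by $v$, $v'$ and $v+v'$ now show that $I+(x,w)$ contains $y^i$, $z^{j'}$ and $y^{i+i'}z^{j+j'}$. These three monomials generate an ideal of colength $ij'-i'j=d$ in $\bk[y,z]$. Thus $T/I$ is generated over $\bk[x,w]$ by at most $d$ elements. It has rank $d$, so it is free, and the curve is arithmetically Cohen--Macaulay.
\end{proof}

\begin{remark}
These results do not decide whether every connected curve in ordinary $\PP^3$ is a set-theoretic complete intersection. There $h=0$, and our obstruction applies only to thickenings with extra symmetry. Likewise, Theorem~\ref{thm:noCM} says nothing about inhomogeneous equations for the affine cone over $C_1$. We do not know a threefold $\PP(\bq)$ with $h(\bq)=0$ for which the conclusion of Corollary~\ref{cor:stci} holds.
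\end{remark}

\end{document}
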